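\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
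\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bH}{\mathbf H}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mF}{\mathbb F}
\newcommand{\mK}{\mathbb K}
\newcommand{\mD}{\mathbb D}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\D}{\Delta}

\title{McKay bijections and restriction\\ for groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. Evseev conjectured that there is a McKay bijection between $G$ and $N_G(P)$ which agrees with restriction, up to sign and up to characters induced from subgroups whose Sylow subgroups lie in proper Sylow intersections. We prove this conjecture for all finite groups when $p\ne 5,7$, and for principal blocks at every prime. For $p=5,7$ we reduce it to a finite computation for the exceptional covers of four simple groups. The proof combines a reduction to quasisimple groups with a parity theorem for the cohomology of Deligne--Lusztig varieties.
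\end{abstract}

\section{Introduction}\label{intro}

\subsection{McKay bijections and restriction}

Fix a prime $p$, a finite group $G$ and a Sylow $p$-subgroup $P$ of $G$, and put $N=N_G(P)$. Completing the programme of Isaacs, Malle and Navarro~\cite{IMN}, Cabanes and Sp\"ath~\cite{CS} have proved the McKay conjecture: $|\Irr_{p'}(G)|=|\Irr_{p'}(N)|$. This equality does not tell us how a character of $G$ is related to its partner in $N$. Evseev~\cite{Ev1} proposed an answer. Up to sign, the partner should be the restriction, once one discards the kind of terms that are discarded in the Green correspondence.

\begin{defi}
Let $\cS=\cS(G)$ be the set of subgroups of $P$ that lie in some Sylow $p$-subgroup of $G$ other than $P$. Let $\cI(N)$ be the group of virtual characters of $N$ spanned by the $\Ind_L^N\phi$, where $L\le N$, $L\cap P\in\cS$ and $\phi\in\Irr(L)$. We say that $G$ satisfies \emph{(IRC-Syl)} if there is a bijection $\Theta\colon\pm\Irr_{p'}(G)\to\pm\Irr_{p'}(N)$, commuting with change of sign, such that
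\[
\Theta(\chi)\equiv\Res^G_N\chi \mod \cI(N)\qquad\text{for all }\chi\in\pm\Irr_{p'}(G).
\]
\end{defi}

\begin{conj}[\cite{Ev1}, Conjecture 1.5]\label{conj}
Every finite group with an abelian Sylow $p$-subgroup satisfies \emph{(IRC-Syl)}.
\end{conj}

The congruence is a strong condition. It implies that $\chi(g)=\Theta(\chi)(g)$ whenever the $p$-part of $g\in N$ lies in a unique Sylow $p$-subgroup. It also implies that $\chi(1)\equiv\Theta(\chi)(1)$ modulo the least index $|P:P\cap{}^gP|$ with $g\notin N$, which sharpens the congruence of Isaacs and Navarro~\cite{IN}. The hypothesis on $P$ cannot be omitted (\cite{Ev1}, Sections 4 and 6).

Let $\mathcal X$ be the set consisting of the four simple groups $G_2(4)$, $O_8^+(2)$, $F_4(2)$ and ${}^2E_6(2)$. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. Then $G$ satisfies \emph{(IRC-Syl)} in each of the following cases:
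\begin{enumerate}[(i)]
\item $p\notin\{5,7\}$;
\item no subgroup of $G$ containing $P$ has a composition factor in $\mathcal X$;
\item $O_{p'}(G)=1$.
\end{enumerate}
Moreover, with no restriction on $G$ or $p$, a bijection with the required property exists between the characters of $p'$-degree in the principal blocks of $G$ and $N$.
\end{thm}

In Section~\ref{setup} we define what it means for a quasisimple group to be \emph{good}; this is a version of (IRC-Syl) that takes automorphisms into account. We reduce Theorem~\ref{main} to the next statement, which we prove using the classification of finite simple groups.

\begin{thm}\label{simple}
Let $X$ be a quasisimple group with a non-trivial abelian Sylow $p$-subgroup and with centre of order prime to $p$. Then $X$ is good, except possibly when $p\in\{5,7\}$, $X/Z(X)\in\mathcal X$ and $|Z(X)|$ is even.
\end{thm}

Thus we fall short of the whole of Conjecture~\ref{conj} by finitely many quasisimple groups. What remains is a computation with their character tables at $p=5$ and $7$, which we have not carried out.

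Evseev proved Conjecture~\ref{conj} for cyclic $P$, for $p$-nilpotent groups, for certain groups of Lie type in defining characteristic and for a list of small groups~\cite{Ev1}, and later for symmetric groups~\cite{Ev2}. Moret\'o~\cite{Mo} discusses it in connection with the picky conjecture, which concerns character values at $p$-elements lying in a unique Sylow subgroup; for results on that conjecture see~\cite{MNR} and~\cite{MSF}. Isotypies for abelian Sylow subgroups were constructed in many cases by Fong and Harris~\cite{FH} and by Brou\'e, Malle and Michel~\cite{BMM}. These results do not give (IRC-Syl) for an arbitrary group. For that, one must control the values of extended characters on cosets of outer automorphisms acting non-trivially on $P$. The inductive McKay condition says nothing about these values.

The main difficulty therefore lies with automorphisms of groups of Lie type in non-defining characteristic. We treat all types and all automorphisms together, using the cohomology complex of a Deligne--Lusztig variety. The key step is a parity statement (Proposition~\ref{parity}), related to the disjointness conjecture of Brou\'e and Michel~\cite{BM}; for earlier cases of that conjecture see~\cite{Lu76} and~\cite{BDuR}. We prove it by rotating an eigenvector of the Frobenius map, and by finding a function on the Weyl group that can only decrease during the rotation. Rotating eigenvectors is a familiar way to study periodic braids and elements of minimal length (see~\cite{HN} and the references in~\cite{DM}). The use of parity to prove disjointness goes back to Lusztig~\cite{Lu84}.

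Section~\ref{setup} contains the reduction. In Section~\ref{tempered} we show how to deduce goodness from the tempered complexes of~\cite{Ev1}, and we settle the cyclic case. Sections~\ref{lie} and~\ref{alt} deal with groups of Lie type in non-defining characteristic and with alternating groups. In Section~\ref{specific} we treat the remaining groups and complete the proofs.

\subsection{Notation and conventions}

\noindent\textbf{Groups.} Sylow $p$-subgroups are abelian throughout. Hence $Q\le P$ lies in $\cS(G)$ if and only if $P$ is not normal in $C_G(Q)$. We call $Q$ \emph{picky} if $Q\notin\cS$, and we call $g\in N$ picky if $\lan g_p\ran$ is. A normal subgroup of $p'$-index has the same set $\cS$ as the whole group. We say that $P$ is TI if $\cS=\{1\}$. Facts about individual simple groups are taken from~\cite{Atlas}.

\medskip\noindent\textbf{Characters.} We write $\cC(G)=\mZ\Irr(G)$, and $\rho_P$ for the regular character of $P$. For virtual characters $\alpha,\beta$ of groups containing $N$, the notation $\alpha\equiv\beta$ means that their restrictions to $N$ are congruent modulo the ideal $\cI(N)$. For $Q\le P$, let $\cI(Q)$ be the sum of the groups $\Ind_R^Q\cC(R)$ with $R\le Q$ and $R\in\cS$. All irreducible characters of $N$ have $p'$-degree, whereas all elements of $\cI(N)$ have degree divisible by $p$. A bijection commuting with change of sign is called \emph{signed}.

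\medskip\noindent\textbf{Modules.} We use a $p$-modular system $(\mK,\cO,k)$ with $\mK$ large enough and $k$ algebraically closed. By a theorem of Willems (\cite{Ev1}, Theorem 2.3), the character of an $\cS$-projective $\cO N$-lattice lies in $\cI(N)$. The Brauer quotient of $V$ at $Q$ is denoted by $V(Q)$.

\section{The general setup}\label{setup}

\subsection{A criterion for congruence}

If $f$ is a class function on $N$ and $s\in N$ is a $p'$-element, let $f_s$ be the function $u\mapsto f(us)$ on $C_P(s)$.

\begin{lem}\label{crit}
A virtual character $f$ of $N$ lies in $\cI(N)$ if and only if $f_s\in\cO\otimes\cI(C_P(s))$ for every $p'$-element $s\in N$.
\end{lem}

The condition on $f_s$ is empty unless $C_P(s)$ is picky. If $P$ is TI, the criterion says that $f$ vanishes on the $p$-singular elements.

\begin{proof}
Necessity follows on restricting to $C_P(s)\times\lan s\ran$. For the converse, let $1_s\in\cO\otimes\cC(\lan s\ran)$ be the characteristic function of $\{s\}$. With $s$ running over representatives of the $p'$-classes, we have
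\[
f=\sum_s |C_N(s):C_P(s)\lan s\ran|^{-1}\,\Ind_{C_P(s)\times\lan s\ran}^N(f_s\times 1_s).
\]
The indices are prime to $p$, so $mf\in\cI(N)$ for some integer $m$ prime to $p$. In particular, $f$ vanishes on picky elements.

It remains to show that $|P|f\in\cI(N)$. By Brauer's induction theorem, $f$ is a sum of terms $\Ind_{Q\times R}^N(\phi\cdot\Res f)$ with $Q\le P$ and $R$ a $p'$-group. We have Artin's identity $|Q|1_Q=\sum_C\Ind_C^Q\gamma_C$. Here $C$ runs over the cyclic subgroups of $Q$, and $\gamma_C\in\cC(C)$ is $|C|$ on generators and zero elsewhere. When we inflate this identity to $Q\times R$ and multiply by $\phi\cdot\Res f$, the terms with $C\notin\cS$ vanish.
\end{proof}

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item Let $P\le T\le G$, $\alpha\in\cC(T)$ and $\beta\in\cC(N_T(P))$. If $\alpha\equiv\beta$ for $T$, then $\Ind_T^G\alpha\equiv\Ind_{N_T(P)}^N\beta$ for $G$.
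\item Let $Z$ be a normal $p'$-subgroup of $G$ centralising $P$. Suppose that $\chi\equiv\psi$, where $\chi\in\Irr_{p'}(G)$ and $\psi\in\pm\Irr(N)$. If $Z$ acts by scalars in one of $\chi,\psi$, then it acts by the same scalars in the other. Property \emph{(IRC-Syl)} passes from $G$ to $G/Z$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $P\cap{}^gT$ is picky, then $P\le{}^gT$, and so $g\in NT$. Now use the Mackey formula and the inclusion $\cS(T)\subseteq\cS(G)$.

(ii) By Lemma~\ref{crit}, $\chi(z)-\psi(z)\in p\cO$ for $z\in Z$. Hence each $\nu\in\Irr(Z)$ has the same multiplicity modulo $p$ in $\chi$ and $\psi$. Since $G=NC_G(Z)$, an $N$-invariant $\nu$ is $G$-invariant, and the first assertion follows. The second follows from the first and Lemma~\ref{crit}.
\end{proof}

\subsection{Normal $p'$-subgroups}

The next result is an equivariant form, at the level of characters, of Evseev's theorem on $p$-nilpotent groups. Like that theorem, it rests on Dade's classification~\cite{Da}.

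\begin{prop}\label{glaub}
Let $K$ be a normal $p'$-subgroup of $G$, and suppose that $\theta\in\Irr(K)$ extends to $\tilde\theta\in\Irr(G)$. Then the Glauberman correspondent $\theta^*\in\Irr(C_K(P))$ has an extension $\tilde\theta^*$ to $N$ with $\tilde\theta\equiv\pm\tilde\theta^*$.
\end{prop}

\begin{proof}
Let $V$ be a lattice affording $\tilde\theta$. Then $\End_\cO(V)\cong\cO Ke_\theta$ is a summand of the permutation $\cO P$-module $\cO K$, whose point stabilisers lie in $\cS\cup\{P\}$. So $\Res_PV$ is a capped $\cS$-endo-permutation module in the sense of~\cite{Ev1}.

Let $\Omega_{P/Q}$ be the kernel of the augmentation $\cO[P/Q]\to\cO$. By~\cite{Ev1}, Lemma 3.12, the class of $k\otimes V$ in the Dade group has the form $\sum_{Q\in\cS}n_Q[k\otimes\Omega_{P/Q}]$. This class is $N$-stable, and the Dade group is the direct sum of the cyclic groups generated by the $[k\otimes\Omega_{P/Q}]$. So we can take $n_Q$ to be constant on $N$-orbits. Put
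\[
V_0=\bigotimes_{Q\in\cS}\Omega_{P/Q}^{\otimes n_Q},
\]
where negative powers are powers of the dual. This is an $\cO N$-lattice: a complement to $P$ in $N$ acts by permuting the sets $P/Q$. The subgroup $C_K(P)$ acts trivially.

The lattice $V_0$ is the only homology of the corresponding tensor product of the complexes $\cO[P/Q]\to\cO$ and their duals. The terms of this product are $\cS$-projective apart from one summand of rank one. Hence the character of $V_0$ is congruent to $\pm\eta$ for a linear character $\eta$ of $N/C_K(P)$.

Let $U=\Res_NV\otimes V_0^*$. The class of $k\otimes U$ in the Dade group is trivial, so the cap of $\Res_PU$ has rank one. By~\cite{Da}, Theorem 6.10, the other indecomposable summands of $\Res_PU$ are induced from proper subgroups $Q$ of $P$. These $Q$ lie in $\cS$, since they occur as vertices in $\End_\cO(U)$. Thus $U=U_1\oplus U_2$, where $P$ acts by scalars on $U_1$ and $U_2$ is $\cS$-projective. As $\End_\cO(V_0)(P)=k$, we have isomorphisms of interior $C_K(P)$-algebras
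\[
\End_k(k\otimes U_1)\cong\End_\cO(U)(P)\cong\End_\cO(V)(P)\cong kC_K(P)e_{\theta^*}.
\]
So the character $\upsilon$ of $U_1$ extends $\theta^*$. Finally $\pm\bar\eta\tilde\theta\equiv\upsilon$, and we take $\tilde\theta^*=\eta\upsilon$.
\end{proof}

\subsection{Reduction to quasisimple groups}

\begin{defi}\label{good}
Let $X$ be quasisimple with centre of $p'$-order and abelian Sylow $p$-subgroup $P\ne1$, and let $N=N_X(P)$. We call $X$ \emph{good} if, for every $p'$-subgroup $E\le\Aut(X)$ stabilising $P$, there is an $E$-equivariant signed bijection $\Theta\colon\pm\Irr_{p'}(X)\to\pm\Irr(N)$ with the following property. For each $\chi\in\Irr_{p'}(X)$ there are a $p'$-group $\tilde E$ mapping onto the stabiliser $E_\chi$, an extension $\tilde\chi$ of $\chi$ to $X\rtimes\tilde E$, and an extension $\tilde\psi\in\pm\Irr(N\rtimes\tilde E)$ of $\Theta(\chi)$, such that $\tilde\chi\equiv\tilde\psi$.
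\end{defi}

\begin{remark}\label{pull}
It is enough to find congruent extensions to $A$ and $N_A(P)$, where $A$ is any group that contains $X$ as a normal subgroup of $p'$-index and induces all automorphisms in $E_\chi$. Indeed, the preimage $\tilde E$ of $E_\chi$ in $A$ is a $p'$-group, and we can pull back along $X\rtimes\tilde E\to A$. We may also enlarge $E$. By Lemma~\ref{basic}(ii), goodness passes from $X$ to any central quotient whose automorphisms lift to $X$.
\end{remark}

\begin{thm}\label{reduction}
Let $G$ have an abelian Sylow $p$-subgroup $P$. Then $G$ satisfies \emph{(IRC-Syl)} under either of the following hypotheses.
\begin{enumerate}[(i)]
\item $O_{p'}(G)$ is central, and the components of $G$ are good.
\item For each non-abelian composition factor $S$ of a subgroup of $G$ containing $P$, with $p$ dividing $|S|$, all covering groups of $S$ with centre of $p'$-order are good.
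\end{enumerate}
\end{thm}

\begin{proof}
(i) The group $O^{p'}(G/O_{p'}(G))$ is the direct product of an abelian $p$-group and of non-abelian simple groups (see~\cite{FH}, \cite{KS}). Let $P_0=O_p(G)$, let $X_1,\dots,X_m$ be the components, and let $E$ be a complement to $P$ in $N$. Put $T=P_0\times\prod X_i$. Then $G$ is a quotient of $T\rtimes E$ by a $p'$-group centralising $T$. By Lemma~\ref{basic}(ii) we may assume that $G=T\rtimes E$. Write $P_i=P\cap X_i$.

Choose a bijection $\Theta_i$ as in Definition~\ref{good} for one $X_i$ in each $E$-orbit, and transport it to the others. Then
\[
\chi=\lambda\times\prod\chi_i\longmapsto\psi=\lambda\times\prod\Theta_i(\chi_i)
\]
is an $E$-equivariant signed bijection for $T$.

Fix $\chi$. The action of $E_\chi$ on $\prod X_i$ factors through a product $\prod_jE_j\wr B_j$. Here $j$ runs over representatives of the $E_\chi$-orbits on the factors, $E_j\le\Aut(X_j)$ fixes $\chi_j$, and $B_j$ is a permutation group of $p'$-order. Let $\tilde E_j\to E_j$, $\tilde\chi_j$ and $\tilde\psi_j$ be provided by goodness, and let $\tilde E\to E_\chi$ be the pullback of $\prod\tilde E_j\wr B_j$. Tensor induction gives extensions $\tilde\chi$ and $\tilde\psi$ to $T\rtimes\tilde E$ and $N_T(P)\rtimes\tilde E$. Their values are products over cycles of values of the $\tilde\chi_j$ and $\tilde\psi_j$. (If $\tilde\psi_j$ is negative, this formula differs from tensor induction of $-\tilde\psi_j$ by a sign and by the sign character of $B_j$. So it still defines an irreducible character up to sign.)

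Let $s$ be a $p'$-element of $N_T(P)\rtimes\tilde E$. Choose an index $i$ in each cycle of $s$ on the factors. Let $m_i$ be the length of that cycle and $s_i$ the $i$th component of $s^{m_i}$. Then $C_P(s)\cong C_{P_0}(s)\times\prod_iC_{P_i}(s_i)$, and
\[
\tilde\chi(us)=\lambda(u_0)\prod_i\tilde\chi_i(u_i^{m_i}s_i),\qquad
\tilde\psi(us)=\lambda(u_0)\prod_i\tilde\psi_i(u_i^{m_i}s_i).
\]
Each $m_i$ is prime to $p$. A subgroup of $P$ lies in $\cS(G)$ as soon as its projection to some $P_i$ lies in $\cS(X_i)$. Changing one factor at a time and applying Lemma~\ref{crit}, we obtain $\tilde\chi\equiv\tilde\psi$.

The kernel of $\tilde E\to E_\chi$ acts by the same scalars in $\tilde\chi$ and $\tilde\psi$. Hence the irreducible characters of $T\rtimes E_\chi$ over $\chi$, and those of $N_T(P)\rtimes E_\chi$ over $\pm\psi$, are the $\tilde\chi\beta$ and the $\pm\tilde\psi\beta$ for the same set of $\beta\in\Irr(\tilde E)$. We have $\tilde\chi\beta\equiv\tilde\psi\beta$. The Clifford correspondence and Lemma~\ref{basic}(i) finish the proof.

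\smallskip
(ii) Let $K=O_{p'}(G)$ and use induction on $|G:K|$. Every $\chi\in\Irr_{p'}(G)$ lies over a $P$-invariant $\theta\in\Irr(K)$, unique up to $N$-conjugacy. Also $N_\theta=N_{\theta^*}$. Since $\theta$ extends to $KP$, it extends to a character $\tilde\theta$ of a central extension $H$ of $G_\theta$ by a $p'$-group $Z$, inflated from $G_\theta/K$.

The group $H/K$ satisfies (IRC-Syl), by induction if $G_\theta<G$ and by (i) otherwise. Let $\Theta$ be a bijection witnessing this. As $\cS(H/K)\subseteq\cS(H)$, Proposition~\ref{glaub} gives
\[
\tilde\theta\beta\equiv\pm\tilde\theta^*\,\Theta(\beta)\qquad(\beta\in\Irr_{p'}(H/K)).
\]
By Gallagher's theorem this is a signed bijection between the characters of $p'$-degree over $\theta$ and those over $\theta^*$. By Lemma~\ref{basic}(ii) it matches the characters that are trivial on $Z$. Now induce to $G$ and $N$ and use Lemma~\ref{basic}(i).
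\end{proof}

When there are few outer automorphisms, goodness follows from (IRC-Syl) itself.

\begin{lem}\label{two}
Let $X$ be as in Definition~\ref{good}, with $p$ odd. Suppose that $X$ has index $2$ in a group $A$ which induces all automorphisms of $X$. If $X$ and $A$ satisfy \emph{(IRC-Syl)}, then $X$ is good.
\end{lem}

\begin{proof}
Let $M=N_A(P)$. We consider classes $c\in\cC(M)/\cI(M)$ and $d\in\cC(N)/\cI(N)$ up to sign. Let $a(c)$ be the number of characters in $\Irr_{p'}(A)$ of class $c$ that are irreducible on $X$, minus the corresponding number for $M$. Let $b(d)$ be the number of non-$A$-invariant characters in $\Irr_{p'}(X)$ of class $d$, minus the corresponding number for $N$. The hypotheses say that
\[
a(c)+\tfrac12\sum_{\Ind d=c}b(d)=0,\qquad b(d)+\tfrac12\sum_{\Res c=d}a(c)=0 .
\]
Hence $\sum|a(c)|\le\frac12\sum|b(d)|\le\frac14\sum|a(c)|$, and so $a=b=0$.

The class of one extension of an invariant character determines the class of the other. The class of a non-invariant character determines that of its conjugate. So we can match pairs of extensions with pairs of extensions, and conjugate pairs with conjugate pairs, preserving classes. Now apply Remark~\ref{pull}.
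\end{proof}

\section{Tempered complexes}\label{tempered}

Let $X$ have an abelian Sylow $p$-subgroup $P$, let $N=N_X(P)$, and let $E$ be a $p'$-group of automorphisms of $X$ stabilising $P$. The group $\Gamma=(X\times N)\rtimes E$ acts on the set $X$ by $(x,n,\sigma)y=x\sigma(y)n^{-1}$. Let $L$ be either $C_X(P)$ or $N$, and put $H=X\times L$. This is a normal subgroup of $\Gamma$ of $p'$-index. We write $\D Q=\{(u,u)\mid u\in Q\}$ and $\D\cS=\{\D Q\mid Q\in\cS\}$.

We adapt~\cite{Ev1}, Definition 3.3, as follows. A bounded complex of $p$-permutation modules over $\cO H$ or $\cO\Gamma$ is \emph{tempered} if its terms in non-zero degrees are $\D\cS$-projective and its term in degree zero is isomorphic to $\cO X$ up to $\D\cS$-projective summands. The following lemma is in the spirit of the Clifford theory of complexes in~\cite{Marcus}. The point is that the term $\cO X$ removes the usual cohomological obstruction.

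\begin{lem}\label{lift}
Let $C$ be a tempered complex for $H$ such that ${}^gC$ is homotopy equivalent to $C$ for every $g\in\Gamma$. Then there is a tempered complex $D$ for $\Gamma$ whose restriction to $H$ is a direct summand of $C$.
\end{lem}

\begin{proof}
Remove the contractible summands of $C$, so that ${}^gC\cong C$ as complexes. By the Green correspondence, for each block $e$ of $\cO L$ the module $\cO Xe$ has exactly one indecomposable summand that is not $\D\cS$-projective. Remove also the indecomposable summands of $C$ whose terms are all $\D\cS$-projective. Then each $Ce$ is indecomposable.

Let $\mathcal A=\End(\Ind_H^\Gamma C)$. Let $\mathcal B$ be the quotient of $\End(\Ind_H^\Gamma C^0)$ by the maps that factor through $\D\cS$-projective lattices. The natural map $\mathcal A\to\mathcal B$ is a homomorphism of $\Gamma/H$-graded algebras, and by hypothesis every component of $\mathcal A$ contains a unit. The algebra $\mathcal B_1/J(\mathcal B_1)$ is a product of copies of $k$ indexed by the blocks $e$, so $\mathcal A_1$ maps onto it. Therefore $\mathcal A\to\mathcal B/J(\mathcal B)$ is surjective.

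Since $|\Gamma:H|$ is prime to $p$, the $\cO\Gamma$-module $\cO X$ is a summand of $\Ind_H^\Gamma\Res_H\cO X$. This gives an idempotent of $\mathcal B$. Lift its image in $\mathcal B/J(\mathcal B)$ to an idempotent of $\mathcal A$, and let $D$ be the corresponding summand. Then $D$ is tempered. Its restriction to $H$ is a summand of a direct power of $C$, and hence a sum of copies of the $Ce$. Looking at degree zero, we see that each $Ce$ occurs once.
\end{proof}

\begin{lem}\label{togood}
Let $D$ be a tempered complex for $\Gamma$. Write the character of $X\times N$ on $\bigoplus_iH^i(\mK\otimes D)$ as $\sum_{\chi\in\Irr(X)}\chi\times\overline{m_\chi}$.
\begin{enumerate}[(i)]
\item Every $\psi\in\Irr(N)$ is a constituent of some $m_\chi$.
\item If the non-zero $m_\chi$ are irreducible and pairwise distinct, then the condition of Definition~\ref{good} holds for $E$, with $\Theta(\chi)=\pm m_\chi$.
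\end{enumerate}
\end{lem}

\begin{proof}
Tensoring a $\D Q$-projective bimodule with a lattice on one side gives a $Q$-projective lattice on the other side (see the proof of~\cite{Ev1}, Lemma 3.7). So if $V$ affords $\psi$, then $D\otimes_{\cO N}V$ has Euler characteristic congruent to $|X:N|\psi(1)$ modulo $p$. This is non-zero, which proves (i).

For (ii), let $\tilde\chi$ extend $\chi\in\Irr(X)$ to $X\rtimes\tilde E$, where $\tilde E$ is a suitable central $p'$-extension of $E_\chi$. Let $V$ afford $\tilde\chi$. Then $\Hom_{\cO X}(D,V)$ is a complex of lattices for $N\rtimes\tilde E$. Up to $\cS$-projective summands it consists of $V$ in degree zero. Its virtual character $\tilde\psi$ therefore satisfies $\tilde\psi\equiv\tilde\chi$.

The total cohomology of this complex over $\mK$ affords $m_\chi$ on $N$. So either $\tilde\psi=0$, or $\pm\tilde\psi$ is an irreducible extension of $m_\chi$. Comparing degrees, we see that the second case occurs exactly when $p\nmid\chi(1)$. By (i), the map $\chi\mapsto\Res_N\tilde\psi$ gives a signed bijection. It is equivariant because $D$ is a complex for $\Gamma$.
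\end{proof}

\begin{remark}\label{larger}
Both proofs remain valid if $\cS$ is replaced everywhere by the set of all proper subgroups of $P$.
\end{remark}

\begin{prop}\label{cyclic}
If $X$ is as in Definition~\ref{good} and $P$ is cyclic, then $X$ is good.
\end{prop}

\begin{proof}
Here $p$ is odd, and $P$ is TI by~\cite{Blau}. Take $L=N$. Let $B$ be a block of maximal defect with Brauer correspondent $b$, and let $U$ be the non-projective summand of the bimodule $B\otimes_{\cO N}b$. Rouquier~\cite{Ro} constructs a Rickard tilting complex $C_B=(R\to U)$, in degrees $-1$ and $0$, with $R$ projective. The isomorphism type of $R$ is determined by $U$ and by the Brauer tree of $B$ with its exceptional vertex. If the exceptional multiplicity is $1$, any vertex may be declared exceptional (see also~\cite{KL}).

In the latter case the characters at adjacent vertices have degrees that are non-zero and opposite modulo $p$. So the stabiliser of $B$ in $E$ cannot invert an edge, and it fixes a vertex. We can therefore choose the vertices $E$-equivariantly. The complex $C=\bigoplus_BC_B$ is then tempered, and ${}^gC$ has the same terms as $C$ for each $g\in\Gamma$.

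Over $k$, the differential of a two-term tilting complex of left modules has an open orbit in the space of all differentials. So such a complex is determined by its terms. It follows that $C^*\otimes_{\cO X}{}^gC$ has cohomology only in degree zero, where it is an invertible $\cO N$-bimodule. Its terms in non-zero degrees are projective, so it is homotopy equivalent to that bimodule. The bimodule is stably isomorphic to $\cO N$ and has no projective summand, so it is $\cO N$. Hence ${}^gC$ is homotopy equivalent to $C$, and Lemmas~\ref{lift} and~\ref{togood} apply.
\end{proof}

\section{Groups of Lie type in non-defining characteristic}\label{lie}

Let $\bG$ be a simple, simply connected algebraic group in characteristic different from $p$, with a Steinberg endomorphism $F$. Let $\bS$ be a Sylow $\Phi_d$-torus of $\bG$. (For type ${}^2F_4$, replace $\Phi_d$ by an irreducible factor over $\mathbb Q(\sqrt2)$. The other Suzuki and Ree groups will not be needed.) Put
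\[
\bL=C_\bG(\bS),\qquad X=\bG^F,\qquad L=\bL^F,\qquad N=N_X(\bS).
\]
Fix an $F$-stable maximal torus $\bT$ in an $F$-stable Borel subgroup $\bB_L$ of $\bL$. Let $W\supseteq W_L$ be the Weyl groups and $\Psi\supseteq\Psi_L$ the root systems.

On the real cocharacter space of $\bT$, the map $F$ acts as $q\varphi$ with $\varphi$ of finite order. Fix a scalar product invariant under $W\lan\varphi\ran$, and extend it \emph{bilinearly} to the complexification. Let $\zeta=e^{i\vartheta}$, with $0\le\vartheta\le\pi$, be a root of $\Phi_d$, and let $V_\zeta$ be the $\zeta$-eigenspace of $\varphi$. We use two consequences of the definitions of $\bS$ and $\bL$:
\begin{equation}\label{sylow}
\begin{gathered}
\Psi_L\text{ is the set of roots vanishing on }V_\zeta;\\
V_\zeta\text{ is the whole $\zeta$-eigenspace of }a\varphi\text{ for every }a\in W_L.
\end{gathered}
\end{equation}

Call $v\in V_\zeta$ \emph{generic} if $\re\alpha(v)\ne0$ for all $\alpha\notin\Psi_L$. For such $v$, let $\bU_v$ be the group generated by the root subgroups with $\re\alpha(v)>0$. It is the unipotent radical of a parabolic subgroup with Levi complement $\bL$. Writing $v_t=e^{it}v$, we have $F(\bU_v)=\bU_{v_\vartheta}$. As $t$ runs from $0$ to $\vartheta$, each $\re\alpha(v_t)$ changes sign at most once. Let
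\[
Y_v=\{g\bU_v\mid g^{-1}F(g)\in\bU_vF(\bU_v)\}
\]
be the Deligne--Lusztig variety. Let $C_v$ be Rickard's bounded complex of $p$-permutation $\cO(X\times L)$-modules representing $R\Gamma_c(Y_v,\cO)$; see~\cite{Ri}.

\subsection{Independence of the eigenvector}

The following argument uses the cyclic shift morphisms of~\cite{BM} and~\cite{DM}.

\begin{lem}\label{indep}
Up to homotopy equivalence, $C_v$ does not depend on the generic vector $v$.
\end{lem}

\begin{proof}
If $\vartheta=0$, then $C_v=\cO[X/\bU_v^F]$, and the result is due to Howlett and Lehrer~\cite{HL}.

Let $\vartheta>0$. It suffices to compare adjacent chambers of the arrangement of real hyperplanes $\re\alpha=0$ in $V_\zeta$. Take a point $w$ in the interior of their common wall such that $\alpha(w)\ne0$ for all $\alpha\notin\Psi_L$. For small $\epsilon>0$, the two chambers contain $w_{-\epsilon}$ and $w_\epsilon$. Let $\bU_1,\bU_2$ and $Y_1,Y_2$ be the corresponding groups and varieties.

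Every root changes sign at most once along each of the sequences $(\bU_1,\bU_2,F\bU_1)$ and $(\bU_2,F\bU_1,F\bU_2)$. By the first of these facts, for $g\bU_1\in Y_1$ there is a unique $g'\bU_2$ with $g^{-1}g'\in\bU_1\bU_2$ and $g'^{-1}F(g)\in\bU_2F(\bU_1)$. By the second, $g'\bU_2\in Y_2$. This defines an $X\times L$-equivariant morphism $Y_1\to Y_2$.

Repeating the construction gives morphisms $Y_1\to Y_2\to F(Y_1)\to F(Y_2)$, and the composite of any two consecutive ones is $F$. So $Y_1\to Y_2$ is a universal homeomorphism. It induces an equivalence of \'etale sites, and hence a homotopy equivalence of the two complexes.
\end{proof}

\subsection{A parity theorem}

Fix a generic $v$, and write the character of $\bigoplus_iH^i_c(Y_v,\overline{\mathbb Q}_p)$ as $\sum_{\chi\in\Irr(X)}\chi\times\overline{h_\chi}$. Note that there are no signs in this sum. Our aim is the following bound.

\begin{thm}\label{bound}
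There is a character $b$ of $L$, containing every irreducible character of $L$, such that
\[
\sum_{\chi\in\Irr(X)}\lan h_\chi,b\ran^2\le\lan\Ind_L^Nb,\Ind_L^Nb\ran .
\]
\end{thm}

We use monodromic Hecke categories; see~\cite{LY}, Sections 2 and 3. For Borel subgroups $\bB_1,\bB_2$ containing $\bT$, let $\cD(\bB_1,\bB_2)$ be the direct sum, over all pairs of Kummer local systems on $\bT$, of the corresponding twisted $\bB_1\times\bB_2$-equivariant derived categories of $\overline{\mathbb Q}_p$-sheaves on $\bG$. Translation identifies it with the usual category for a single Borel subgroup. There is a convolution $\star\colon\cD(\bB_1,\bB_2)\times\cD(\bB_2,\bB_3)\to\cD(\bB_1,\bB_3)$.

For $y\in W$, let $\D_y=\D_y(\bB_1,\bB_2)$ and $\nabla_y$ be the $!$- and $*$-extensions of an equivariant local system of rank one on $\bB_1y\bB_2$, placed in degree $-\ell(y)$. Here $\ell(y)=\dim\bB_1y\bB_2/\bB_2$. We omit the monodromies from the notation. Verdier duality $\mD$ is normalised so that $\mD\D_y=\nabla_y$. A complex is \emph{even} if its cohomology sheaves vanish in odd degrees. We need the following standard facts.

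\begin{enumerate}[(a)]
\item Every object is an iterated extension of shifts of the $\D_y$, as prescribed by its stalks.
\item When lengths add, $\D_y\star\D_z=\D_{yz}$ and $\nabla_y\star\nabla_z=\nabla_{yz}$. The object $\nabla_{y^{-1}}$ is inverse to $\D_y$.
\item If $\bB_1$ and $\bB_2$ differ by one root $\alpha$, then the cone of $\D_1\to\nabla_1$ is an extension of shifts of $\D_{s_\alpha}$, which has length zero.
\item Let $s$ be a simple reflection for $\bB$. Extend a local system of rank one on $\bB s\bB$ to a local system on the closure if possible, and by zero otherwise. Convolution with the resulting sheaf, on either side, preserves evenness. Its dual is a sheaf of the same kind, shifted by $2$.
\end{enumerate}

Facts (b) and (c) give two rules, which are the analogue here of Deodhar's recursion. Let $\Psi_j^+$ be the set of roots of $\bB_j$, and consider $\D_y(\bB_1,\bB_2)$.

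\begin{enumerate}
\item[(L)] Let $\bB_1'$ be obtained from $\bB_1$ by changing the sign of a simple root $\alpha$. Then $\nabla_1(\bB_1',\bB_1)\star\D_y$ is an extension of one unshifted copy of $\D_y(\bB_1',\bB_2)$ and of shifts of $\D_{s_\alpha y}$. The latter occur only if $y^{-1}\alpha\in\Psi_2^+$.
\item[(R)] Let $\bB_2'$ be obtained from $\bB_2$ by changing the sign of a simple root $\beta$. Then $\D_y\star\D_1(\bB_2,\bB_2')$ is an extension of one unshifted copy of $\D_y(\bB_1,\bB_2')$ and of shifts of $\D_{ys_\beta}$. The latter occur only if $y\beta\notin\Psi_1^+$.
\end{enumerate}

Now let $\bB=\bB_L\bU_v$. By a \emph{Bott--Samelson object} we mean a direct sum of convolutions of the sheaves in (d), with all $s$ in $W_L$; the empty convolution is allowed. Such an object can be viewed on $\bL$ or, by pullback to $\bL\bU_v$, in $\cD(\bB,\bB)$.

\begin{lem}\label{lyap}
Let $\cJ,\cJ'$ be Bott--Samelson objects and let $x\in W$. The stalk of
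\[
\nabla_1(F\bB,\bB)\star\cJ'\star\D_x(\bB,\bB)\star\cJ\star\D_1(\bB,F\bB)
\]
on the double coset of $F(x)$ lies in degrees congruent to $\ell(x)$ modulo $2$.
\end{lem}

\begin{proof}
Call a time $t$ \emph{critical} for $v$ if $v_t$ is not generic. Let $v'=e^{i\epsilon}v$, with $\epsilon$ so chosen that $\bU_{v'}=\bU_v$ and no time is critical for both $v$ and $v'$. Define
\[
f(y)=\im\lan v,y\overline{v'}\ran=\im\lan v_t,y\overline{v'_t}\ran\qquad(y\in W).
\]
This function is constant on double cosets of $W_L$. Since $\varphi v=\zeta v$ and $\varphi v'=\zeta v'$, it satisfies $f(F(y))=f(y)$.

Let $t$ run from $0$ to $\vartheta$. The left-hand Borel subgroup $\bB_L\bU_{v_t}$ and the right-hand one $\bB_L\bU_{v'_t}$ both move from $\bB$ to $F\bB$. Refine each jump into steps that change the sign of one simple root. No root changes sign twice. So by (b), $\nabla_1(F\bB,\bB)$ is a convolution of steps as in (L), and $\D_1(\bB,F\bB)$ is a convolution of steps as in (R). We apply these steps to $\cJ'\star\D_x\star\cJ$ in chronological order.

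Consider a left-hand step at time $t$. The root $\alpha$ passes from positive to negative, so $\alpha(v_t)$ is a positive multiple of $i$. Hence, for some $c>0$,
\[
f(s_\alpha y)-f(y)=-c\,\re\alpha(yv'_t).
\]
By (L), the term $\D_{s_\alpha y}$ appears only if $y^{-1}\alpha$ is a root of $\bB_L\bU_{v'_t}$. In that case either $f(s_\alpha y)<f(y)$ or $y^{-1}\alpha\in\Psi_L$.

For a right-hand step at time $t$ we find in the same way, for some $c>0$,
\[
f(ys_\beta)-f(y)=c\,\re\beta(y^{-1}v_t).
\]
By (R), the term $\D_{ys_\beta}$ appears only if $f(ys_\beta)<f(y)$ or $y\beta\in\Psi_L$.

Thus a change of the index $y$ is of one of two kinds. Either it strictly decreases $f$, or it preserves $W_LyW_L$. Since $\alpha,\beta\notin\Psi_L$, the second kind cannot occur when $y$ stabilises $\Psi_L$.

Initially all indices lie in $W_LxW_L$. Suppose that some term ends with index $F(x)$. As $f(F(x))=f(x)$, it has undergone no change of the first kind. So $F(x)=axa'$ with $a,a'\in W_L$. For $w\in V_\zeta$ we then have $a^{-1}\varphi(xw)=\zeta xw$. By~\eqref{sylow}, $xV_\zeta=V_\zeta$, and so all elements of $W_LxW_L$ stabilise $\Psi_L$. Hence the term has undergone no change of index at all, and so no shift.

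By (d), the stalks of $\cJ'\star\D_x\star\cJ$ lie in degrees congruent to $\ell(x)$. The length of an element of $W$ has the same parity for $(\bB,\bB)$ and for $(F\bB,F\bB)$. The result follows.
\end{proof}

Suppose that the two monodromies of $\cK\in\cD(\bB,F\bB)$ correspond under $F$. Then the pullback of $\cK$ along $g\mapsto g^{-1}F(g)$ descends to an $X$-equivariant complex on $\bG/\bB$. Let $\tau(\cK)$ be its cohomology, a graded $X$-module. We extend $\tau$ to direct sums of such objects. The Lang map is \'etale and $\bG/\bB$ is proper, so $\tau(\mD\cK)$ is dual to $\tau(\cK)$. Define $\tau_L$ in the same way for $\bL$.

\begin{prop}\label{parity}
Let $\cJ$ be a Bott--Samelson object on which $\tau_L$ is defined, and let $\cK=\cJ\star\D_1(\bB,F\bB)$. Then the even and odd parts of $\tau(\cK)$ have no common irreducible constituent.
\end{prop}

\begin{proof}
We must show that $(\tau(\mD\cK)\otimes\tau(\cK))^X$ is even. Stratify $\bG/\bB\times\bG/\bB$ by relative position $x\in W$. It is enough to show that the $X$-invariant compactly supported cohomology $Z_x$ of each stratum is even.

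The stratum is $\bG/\bB_x$, where $\bB_x=\bB\cap{}^x\bB$. Choose a representative $\dot x$ of $x$, and let $\cF$ be the complex on $\bG$ given by
\[
\cF_h=(\mD\cK)_h\otimes\cK_{\dot x^{-1}hF(\dot x)}.
\]
It is twisted equivariant for $\bH=\bB_x\times F\bB_x$. Let $\bH'=\{(b,F(b))\mid b\in\bB_x\}$. The Lang map identifies $Z_x$ with the compactly supported cohomology of $\cF$ on the quotient stack $[\bG/\bH']$.

Decompose $\cF$ according to its monodromy. A summand with non-trivial monodromy has zero compactly supported cohomology on $\bG$. As $\bH'$ is connected, it contributes nothing to $Z_x$. So we may assume that $\cF$ is $\bH$-equivariant.

The pullback of $\mD\cK$ under inversion is $\nabla_1(F\bB,\bB)\star\cJ'$, where $\cJ'$ is a Bott--Samelson object up to even shifts. By the definition of convolution, $R\Gamma_c(\bB_x\backslash\bG,\cF)[\ell(x)]$ is the stalk in Lemma~\ref{lyap}. Hence $H^*_c(\bB_x\backslash\bG,\cF)$ is even.

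It remains to pass from the subgroup $\bB_x\times1$ to $\bH'$. Let $\cF^\vee$ be the usual Verdier dual of $\cF$ on $\bG$. Let $R=H^*(B\bT)$, a polynomial ring in $r=\dim\bT$ variables of degree $2$, and consider the graded $R\otimes R$-module $M=H^*_\bH(\bG,\cF^\vee)$. By duality, $H^*_{\bB_x\times1}(\bG,\cF^\vee)$ is even and finite-dimensional. So the Leray spectral sequence for $M$ degenerates, and $M$ is even and free of finite rank over $1\otimes R$. In particular, $M$ is zero or Cohen--Macaulay of dimension $r$.

The graph of $F$ in $\bT\times\bT$ is cut out by $r$ characters, which give classes $\xi_1,\dots,\xi_r\in R\otimes R$ of degree $2$. The module $M'=H^*_{\bH'}(\bG,\cF^\vee)$ is obtained from $M$ by the $r$ corresponding Gysin sequences. By Nakayama's lemma, each of these intersects the support with the hyperplane $\xi_j=0$. Now $M'$ is dual to $Z_x$ up to an even shift, so it is finite-dimensional. Hence, if $M\ne0$, the $\xi_j$ form a system of parameters for $M$, and therefore a regular sequence. It follows that $M'=M/(\xi_1,\dots,\xi_r)M$ is even.
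\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Every irreducible character of $L$ occurs in the cohomology of a Deligne--Lusztig variety attached to a torus, that is, in some $\tau_L(\D_y)$. The $\D_y$ with $y\in W_L$ lie in the triangulated category generated by Bott--Samelson objects with the same monodromies. So we can choose $\cJ$ such that the total character $b$ of $\tau_L(\cJ)$ contains all of $\Irr(L)$. Let $b_0$ be the alternating sum of the characters of the graded pieces of $\tau_L(\cJ)$. By (a), $b_0$ is an integral combination of Deligne--Lusztig characters $R_{\bT'}^\bL(\eta)$.

Up to shift, $\cK$ is the extension by zero of the pullback of $\cJ$ along $\bU_v\bL F(\bU_v)\to\bL$. As in the proof of the transitivity of Lusztig induction, it follows that $\tau(\cK)$ is a shift of $H^*_c(Y_v)\otimes_{L}\tau_L(\cJ)$. By Proposition~\ref{parity} there is no cancellation in its Euler characteristic. Therefore
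\[
\sum_\chi\lan h_\chi,b\ran^2=\lan R_\bL^\bG b_0,R_\bL^\bG b_0\ran .
\]
Each $F$-stable maximal torus of $\bL$ has $\bS$ as its Sylow $\Phi_d$-torus. So an element of $X$ that conjugates one such torus to another lies in $N$. By the orthogonality formula for Deligne--Lusztig characters, the right-hand side equals $\lan\Ind_L^Nb_0,\Ind_L^Nb_0\ran$. This is at most $\lan\Ind_L^Nb,\Ind_L^Nb\ran$.
\end{proof}

\subsection{Goodness}

Now assume that $p$ is odd and that $X$ has a non-cyclic abelian Sylow $p$-subgroup $P$. Then $p$ is good for $\bG$ and does not divide $|Z(X)|$, and $P$ lies in a Sylow $\Phi_d$-torus $\bS$ with $p\mid\Phi_d(q)$; see~\cite{Ma14}, Section 2. By Steinberg's theorem on torsion primes, $C_\bG(Q)$ is connected reductive for all $Q\le P$.

\begin{lem}\label{cent}
We have $C_\bG(P)=\bL$ and $N=N_X(P)$. If $Q\le P$ is picky, then $C_\bG(Q)=\bL$, unless $(X,p)$ is $(\SL_4(2),3)$, $(\mathrm{Sp}_4(2),3)$ or $({}^2F_4(2),5)$.
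\end{lem}

\begin{proof}
Let $Q$ be picky, and suppose that $\bM=C_\bG(Q)\ne\bL$. Then $\bS$ is not central in $\bM$. So for some $F$-orbit of simple factors of $\bM$, their product $\bM_1$ has $|\bM_1^F|$ divisible by $p$. The Sylow $p$-subgroup of $\bM_1^F$ is normal. This forces $\bM_1^F$ to be solvable, of type $A_1(2)$ or ${}^2A_2(2)$ with $p=3$, or of type ${}^2B_2(2)$ with $p=5$.

In these groups the Sylow $p$-subgroup is not central, so $Q\ne P$. This gives $C_\bG(P)=\bL$, and hence $N_X(P)=N$. Apart from the three listed cases, the only remaining possibility is $X=\SL_5(2)$ with $p=3$. There the centralisers of elements of order $3$ are $\GL_1(4)\times\GL_3(2)$ and $\GL_2(4)$, so $P$ is the only picky subgroup.
\end{proof}

\begin{thm}\label{liethm}
Except in the three cases of Lemma~\ref{cent}, the group $X$ is good. If $X={}^2F_4(2)$ and $p=5$, then there is a perfect isometry between the principal blocks of $X$ and $N$.
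\end{thm}

\begin{proof}
Suppose first that $X$ is not one of the exceptions. Take $C=C_v$ with no contractible summand. The Brauer quotients of $C$ are the complexes attached to the fixed point varieties~\cite{Ri}. A $p$-subgroup of $X\times L$ with a fixed point on $Y_v$ is conjugate to some $\D Q$, and $Y_v^{\D Q}$ is the corresponding Deligne--Lusztig variety of $C_\bG(Q)$; see~\cite{BDR}, Section 3.

So for picky $Q$, the complex $C(\D Q)$ is homotopy equivalent to $kL=(\cO X)(\D Q)$, in degree zero. The summands with vertex $\D Q$ of the terms of $C$ correspond to the projective summands, over $N_{X\times L}(\D Q)/\D Q$, of the terms of $C(\D Q)$. These do not cancel, because $C$ has no contractible summand. Hence $C$ is tempered.

Let $E$ be as in Definition~\ref{good}. Each element of $N$ or $E$ acts through a bijective endomorphism $\sigma$ of $\bG$ that commutes with $F$. It stabilises $\bL=C_\bG(P)$, and hence $\bS$ and $V_\zeta$. It induces a universal homeomorphism $Y_v\to Y_{\sigma(v)}$. By Lemma~\ref{indep}, $C$ is $\Gamma$-stable up to homotopy.

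Let $D$ be given by Lemma~\ref{lift}, and define $m_\chi$ as in Lemma~\ref{togood}. Then $h_\chi-\Res_Lm_\chi$ is a character or zero. So Theorem~\ref{bound} gives
\[
\sum_{\chi\in\Irr(X)}\lan m_\chi,\Ind_L^Nb\ran^2\le\sum_{\psi\in\Irr(N)}\lan\psi,\Ind_L^Nb\ran^2 .
\]
All the numbers $\lan\psi,\Ind_L^Nb\ran$ are positive, and every $\psi$ occurs in some $m_\chi$. Hence the non-zero $m_\chi$ are irreducible and pairwise distinct. By Lemma~\ref{togood}(ii), $X$ is good.

For ${}^2F_4(2)$ we run the same argument with $E=1$, using Remark~\ref{larger}. Here $L=P$, so only the principal block has maximal defect. The terms of $D$ are projective on both sides, so the resulting isometry is perfect~\cite{Br}.
\end{proof}

\section{Alternating groups and their double covers}\label{alt}

\begin{prop}\label{altprop}
Let $p$ be odd and $n=pw+r$, where $2\le w<p$, $0\le r<p$ and $n\ne6$. Then the double cover $X$ of $A_n$ is good.
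\end{prop}

\begin{proof}
Let $A$ be a double cover of $S_n$ containing $X$, with central involution $z$. Then $M=N_A(P)$ is the preimage of $(\mathrm{AGL}_1(p)\wr S_w)\times S_r$.

A subgroup of $P$ is picky if and only if it moves all $pw$ points in the support of $P$. For a $p'$-element $s\in M$, the group $C_P(s)$ is a direct product of groups of order $p$ with disjoint supports. If it is picky, then $\cC(C_P(s))/\cI(C_P(s))$ is a tensor power of $\mZ[e^{2\pi i/p}]$, and so is torsion-free. By Lemma~\ref{crit}, congruence therefore means equality on picky elements, both in $M$ and in $M\cap X$.

A picky element $x$ has cycle type $p\mu\cup\rho$ with $\mu\vdash w$ and $\rho\vdash r$, and its centraliser modulo $\lan z\ran$ lies in $M/\lan z\ran$. Up to conjugacy $x=us$, where $s$ lies over an element of type $(\mu,\rho)$ in $S_w\times S_r$, and $u\in C_P(s)$ has no trivial coordinate.

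We use the language of supermodules; see~\cite{HH} for spin characters and~\cite{MiO} for the characters of $M$. A simple supermodule of $A$ or $M$ is given by an irreducible character $\chi=\chi\cdot\sgn$ (type M) or by a pair $\chi\ne\chi\cdot\sgn$ (type Q). In type M, let $\xi=\chi$ on the even elements, and let $\delta$ be the difference of the two constituents on the even subgroup. In type Q, let $\xi$ and $\delta$ be $\sqrt2\chi$ on the even and on the odd elements respectively. Extended by zero, $\delta$ has norm $1$. By Remark~\ref{pull}, it is enough to find a type-preserving bijection between the simple supermodules of $p'$-degree under which, on picky elements, the functions $\xi$ agree up to one sign and the functions $\delta$ agree up to another.

\smallskip\noindent\emph{Characters trivial on $z$.}
The characters of $S_n$ of $p'$-degree are the $\chi^\lambda$ where $\lambda$ has a $p$-core $\gamma\vdash r$. Index the $p$-quotient $(\lambda^i)$ by $|i|\le(p-1)/2$, so that conjugation of $\lambda$ conjugates all components and exchanges $i$ with $-i$. The Murnaghan--Nakayama rule gives
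\begin{equation}\label{MN}
\chi^\lambda(p\mu\cup\rho)=\pm\,\chi^\gamma(\rho)\cdot\Ind^{S_w}\Big(\prod_i\chi^{\lambda^i}\Big)(\mu),
\end{equation}
with a sign depending only on $\lambda$.

A character of $M$ lies over a character of $P$ with $t$ equal non-trivial coordinates and $w-t$ trivial ones. Modulo $P\lan z\ran$, the inertia group is $S_t\times(C_{p-1}\wr S_{w-t})\times S_r$. Label its irreducible characters by $(\lambda^0)'\vdash t$, by $(\lambda^i)_{i\ne0}$ and by $\gamma$. In the induced character at $us$, each cycle of $s$ on the $t$ coordinates contributes the sum of the non-trivial $p$th roots of unity, which is $-1$. So the value is again~\eqref{MN}, up to a global sign. Index $\Irr(C_{p-1})$ so that multiplication by the quadratic character is $i\mapsto-i$. Then this bijection commutes with multiplication by $\sgn$.

\smallskip\noindent\emph{Spin characters.}
Now $\lambda$ is a strict partition with $p$-bar core $\gamma\vdash r$ and $p$-bar quotient $(\lambda^0;\lambda^1,\dots,\lambda^{(p-1)/2})$, where $\lambda^0$ is strict. For both groups, $\xi$ vanishes at a picky element unless all its cycles have odd length. We evaluate it at lifts of odd order.

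For a partition $\nu$ into odd parts put $c(\nu)=\prod_j\big(\frac{2}{\nu_j}\big)\sqrt2$. This is the function $\xi$ for the Clifford module. Write $\xi_\circ=\xi/c$. In Morris's recursion for $\xi_\circ$, the removal of a bar has coefficient $\pm1$, except that the removal of a single whole part has coefficient $\pm1/\sqrt2$. By~\cite{MO}, the $pk$-bars of $\lambda$ correspond to the $k$-bars of $\lambda^0$ and the $k$-hooks of the other $\lambda^i$, compatibly with signs. Also $c(p\mu)=\big(\frac2p\big)^wc(\mu)$. Therefore
\begin{equation}\label{spin}
\xi^\lambda(p\mu\cup\rho)=\pm\,c(\mu)\,\xi^\gamma(\rho)\cdot\Ind^{S_w}\Big(\xi_\circ^{\lambda^0}\times\prod_{i>0}\chi^{\lambda^i}\Big)(\mu).
\end{equation}

For $M$ we use the same inertia groups as before. The factors $S_t$ and $S_r$ contribute spin supermodules, labelled by $\lambda^0$ and $\gamma$. The twisted group algebra of $C_{p-1}$ is a sum of $(p-1)/2$ copies of the Clifford algebra $\mathrm{Cl}_1$. So the simple supermodules for $C_{p-1}\wr S_{w-t}$ are induced from products of $(p-1)/2$ factors. Each factor is a supermodule for the algebra generated by Clifford generators $c_1,\dots,c_m$ and by lifts $t_j$ of the simple transpositions of $S_m$. Suitable multiples of the elements $t_j(c_j-c_{j+1})$ generate a copy of $\mK S_m$ commuting with the $c_j$. So this algebra is $\mathrm{Cl}_m\otimes\mK S_m$, and its functions $\xi$ are the $c\cdot\chi^{\lambda^i}$ with $\lambda^i\vdash m$.

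The function $\xi$ is multiplicative in super tensor products and commutes with induction from inertia groups. The cycles on the $t$ coordinates contribute $(-1)^t$. So we recover~\eqref{spin}, up to a global sign. The types agree, because $n-\ell(\lambda)\equiv w+r-\ell(\lambda^0)-\ell(\gamma)\pmod2$, where $\ell$ now denotes the number of parts.

\smallskip\noindent\emph{The functions $\delta$.}
It remains to compare $\delta$ for self-conjugate $\lambda$ in the first case, and for all $\lambda$ in the second. By the theorems of Frobenius and Schur, $\delta^\lambda$ is supported on a single cycle type. This type is given by the diagonal hooks of $\lambda$ in the first case and by the parts of $\lambda$ in the second. It has the form $p\mu\cup\rho$ exactly when $\lambda^i=\varnothing$ for all $i\ne0$. Then $\mu$ and $\rho$ are the types attached to $\lambda^0$ and $\gamma$.

Consider such a $\lambda$. The matching function $\delta$ of $M$ is induced from a character of $P$ with $t=w$, multiplied by a function $\delta_0$ on the preimage of $S_w\times S_r$ that is supported on the type $(\mu,\rho)$. Thus, up to sign,
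\[
\delta(us)=\delta_0(s)\prod_{j=1}^{\ell(\mu)}\ \sum_{a\in\mF_p^\times}\varepsilon(g_{j,a})\,\omega_j^{\,a}.
\]
Here $\omega_j$ is a primitive $p$th root of unity, and $g_{j,a}$ multiplies by $a$ on each orbit of $P$ in the $j$th cycle of $\mu$. The sign $\varepsilon(g)$ is defined for $g$ centralising $s$ modulo $z$. It is the product of $\sgn(g)$, if the type is M, and of $(-1)^e$, where ${}^gs=z^es$, if we are in the spin case.

If $g$ exchanges two $k$-cycles of $s$, then $\varepsilon(g)=-1$. In the first case this holds because $k$ is odd. In the spin case $e\equiv k-1$ for even $s$ (type M) and $e\equiv2k-1$ for odd $s$ (type Q), while $\sgn(g)=(-1)^k$. Now $g_{j,a}$ permutes $p$ cycles of $s$ of length $\mu_j$ as $a$ permutes $\mF_p$. So $\varepsilon(g_{j,a})=\big(\frac ap\big)$, and the inner sums are Gauss sums.

Hence $|\delta(us)|^2=p^{\ell(\mu)}|\delta_0(s)|^2$. The centraliser of $us$ in $S_n$ is $p^{\ell(\mu)}$ times as large as that of $s$ in $S_w\times S_r$. Since $\delta^\lambda$ and $\delta_0$ both have norm $1$, it follows that $|\delta(x)|=|\delta^\lambda(x)|$ for $x=us$. The element $x^{-1}$ is $M$-conjugate to $x$ or $zx$, so these two values are both real or both purely imaginary. They therefore agree up to sign.

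Finally, by column orthogonality, the sum of $|\delta(x)|^2$ over all the supermodules under consideration depends only on the centraliser of $x$ modulo $z$. So for picky $x$ it is the same in $A$ and in $M$. Hence all the other functions $\delta$ of $M$ vanish at $x$, as they do in $A$.
\end{proof}

\section{Specific cases}\label{specific}

We shall use the inductive McKay condition, which holds for all finite simple groups~\cite{CS}; for the groups in Sections~\ref{ssl2} and~\ref{sl34} it was already proved in~\cite{IMN} and~\cite{Ma08}. It provides an $E$-equivariant bijection $\chi\mapsto\psi$ from $\Irr_{p'}(X)$ to $\Irr(N)$ that preserves central characters. Moreover, if $\psi$ extends to $N\rtimes E_\chi$, then $\chi$ extends to $X\rtimes E_\chi$ in such a way that the centraliser of $X$ acts by the same scalars in both extensions (see~\cite{Na}, Chapter 10).

\subsection{The defining characteristic}\label{ssl2}

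\begin{prop}\label{sl2}
If $q=p^n$ with $n\ge2$, then $X=\SL_2(q)$ is good.
\end{prop}

\begin{proof}
The group $P\cong\mF_q$ is TI. We may take $E=T\rtimes\Phi$, where $T\cong\mF_q^\times$ consists of diagonal automorphisms and $\Phi$ is the $p'$-part of the group of field automorphisms. Let $u\in P$ correspond to $1\in\mF_q$.

If $p$ is odd, the characters of $p'$-degree not fixed by $T$ are the four Weil characters of $X$ and the four characters of $N$ of degree $(q-1)/2$. The Weil representation on the functions on $\mF_q$ extends to $X\rtimes\Phi$, with $\Phi$ acting by permutations. Its odd part remains irreducible on $N$, and we match it with its restriction.

Let $\eta$ be the quadratic character of $N/P$, extended trivially to $\Phi$. On $N\rtimes\Phi$, the even part is $\eta$ times a submodule of the permutation module $\mK P$, namely the span of the trivial character of $P$ and one $N$-orbit of non-trivial characters. The character of $\mK P$ vanishes on $p$-singular elements. So the even part is congruent to $-\eta$ times the span of the other orbit. Conjugating by $T$, we have matched all four characters as required.

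Now let $\chi$ be $T$-invariant, and let $\psi$ be its partner under the inductive McKay condition. Then $\psi$ is linear, or $p=2$ and $\psi$ is the non-trivial constituent of $\mK P$. In both cases $\psi$ has an extension $\tilde\psi$ to $N\rtimes E_\chi$ such that $\sigma\mapsto\tilde\psi(u\sigma)$ is a linear character of $\Phi_\chi$, up to sign. Let $\tilde\chi$ be a matching extension, and put $\beta_\chi(\sigma)=\tilde\chi(u\sigma)$. The generators of $\lan u\ran$ are conjugate under $C_T(\Phi)$, so $\beta_\chi\in\cC(\Phi_\chi)$. Also $\beta_\chi(1)\ne0$.

For $\sigma\in\Phi$, the sum of $|\tilde\chi(u\sigma)|^2$ over all $\sigma$-invariant $\chi\in\Irr(X)$ is $|C_X(u\sigma)|=|C_N(u\sigma)|$. The Steinberg character contributes zero, and the Weil characters have been matched. Summing over $\sigma$ and comparing with $N$, we get
\[
\sum_\chi|\Phi_\chi|\lan\beta_\chi,\beta_\chi\ran=\sum_\chi|\Phi_\chi|,
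\]
where $\chi$ runs over the $T$-invariant characters of $p'$-degree. So each $\beta_\chi$ is a linear character up to sign.

Multiplying $\tilde\psi$ by a sign and a linear character of $E_\chi/T$, we can arrange that $\tilde\psi(u\sigma)=\tilde\chi(u\sigma)$ for all $\sigma\in\Phi_\chi$. Every $p$-singular element of $N\rtimes E_\chi$ is conjugate to some $uc\sigma$ with $c$ centralising $X$. Hence $\tilde\chi\equiv\tilde\psi$.
\end{proof}

\subsection{Some families at the primes 2 and 3}

\begin{prop}\label{small}
The following simple groups $X$ are good:
\begin{enumerate}[(i)]
\item for $p=2$, the groups $\PSL_2(q)$ with $5<q\equiv\pm3\pmod8$, and ${}^2G_2(q)$ with $q>3$;
\item for $p=3$, the groups $\PSL_3(q)$ with $4<q\equiv4,7\pmod9$, and $\PSU_3(q)$ with $2<q\equiv2,5\pmod9$.
\end{enumerate}
\end{prop}

\begin{proof}
In each case $P$ is elementary abelian, non-cyclic and self-centralising, and $N$ is transitive on $P-\{1\}$. The only picky subgroup is $P$. Indeed, the centralisers of the maximal subgroups of $P$ are, respectively, dihedral of order $q\pm1$; the product of a four-group and a dihedral group of order $(q+1)/2$; and extensions of an abelian group of order $(q\mp1)^2/3$ by $C_3$. None of these has a normal Sylow $p$-subgroup.

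Let $A=XE\le\Aut(X)$ and $C_A(P)=P\times K$. Then $K$ centralises $N$. The group $A/XK$ has order at most $2$, since $N/P$ is $C_3\le\GL_2(2)$, $C_7\rtimes C_3\le\GL_3(2)$ or $Q_8\le\GL_2(3)$.

Take an equivariant McKay bijection. As $p\le3$, we can attach signs so that $\chi(1)\equiv\psi(1)\pmod p$. Each $\chi$ lies in the principal block, so by~\cite{Al} it has a unique extension in the principal block of $XK$. This extends further to a character $\tilde\chi$ of $A_\chi$. Let $\tilde\psi$ be an extension of $\psi$ to $N_{A_\chi}(P)/K$, and put $f=\tilde\chi-\tilde\psi$.

Let $s\in K$. Comparing the central character of $\Res_{XK}\tilde\chi$ with that of the trivial character, we see that $f(s)$ lies in the maximal ideal of $\cO$. As $s$ is a $p'$-element, $f(s)\in p\cO$. The function $f_s$ is $N$-invariant, so $f_s=a1_P+a'\rho_P$ with $a'\in\cO$ and $a\in p\cO$. Finally $p1_P\in\cI(P)$: for $R$ of index $p^2$ in $P$, we have $\sum_{R<Q<P}\Ind_Q^P1=p1_P+\Ind_R^P1$. Now apply Lemma~\ref{crit} and Remark~\ref{pull}.
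\end{proof}

\subsection{The covers of $\PSL_3(4)$}\label{sl34}

\begin{prop}\label{l34}
For $p=3$, the universal $3'$-cover $X$ of $\PSL_3(4)$ is good.
\end{prop}

\begin{proof}
Let $Z=Z(X)$. Here $P\cong C_3\times C_3$ is TI, and $N/PZ\cong Q_8$ acts regularly on $P-\{1\}$. Fix $1\ne u\in P$. We may take $E=Q_8\rtimes\Sigma$, where $\Sigma=C_E(u)$ is a four-group. One involution of $\Sigma$ centralises $P$, and the other two act as reflections.

For $\nu\in\Irr(Z)$ there are six characters of $N$ over $\nu$, since $Q_8$ has trivial multiplier. So there are six in $\Irr_{3'}(X)$ over $\nu$. The next two paragraphs apply to both groups.

The integers $\chi(u)$ are non-zero for these six characters, and their squares sum to $9$. So one character has $\chi(u)=\pm2$; call it special. The other five have $\chi(u)=\pm1$. Let $\beta_\chi(\sigma)=\tilde\chi(u\sigma)$ for $\sigma\in\Sigma_\chi$, where $\tilde\chi$ is a projective extension of $\chi$. The involution in the derived subgroup of the $\Sigma$-stable Sylow $2$-subgroup of $N$ inverts $u$ and is fixed by $\Sigma$. Hence $\beta_\chi$ is a virtual projective character of $\Sigma_\chi$. For an involution $\sigma$, it follows that $|\beta_\chi(\sigma)|$ is an integer of the same parity as $\chi(u)$.

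If $\sigma$ fixes $\nu$, orthogonality gives $\sum|\beta_\chi(\sigma)|^2=|C_P(\sigma)|$, where the sum is over the $\sigma$-invariant $\chi$ above $\nu$. So the absolute values, with the special character listed last, are $(1,1,1;0)$ if $\sigma$ is a reflection. Otherwise they are $(1,1,1,1,1;2)$ or $(3;0)$. In particular, they are determined by the permutation induced by $\sigma$.

The special characters are invariant under $E_\nu$. So there is an equivariant McKay bijection $\chi\mapsto\psi$ matching them, and then $|\beta_\chi|=|\beta_\psi|$. We claim that the projective extensions can be chosen with equal factor sets and with $\beta_\chi=\pm\beta_\psi$. This is clear if $|\Sigma_\chi|\le2$.

Let $\Sigma_\chi=\Sigma$. If the values are odd, then both cocycles are trivial. The sum of the four values of a virtual character of $\Sigma$ is divisible by $4$, so odd absolute values determine it up to a sign and a linear character. If the absolute values are $(2,2,0,0)$, both cocycles are trivial. If they are $(2,0,0,0)$, both are non-trivial. In these two cases the claim is immediate.

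Every $3$-singular element of $N\rtimes\Sigma_\chi$ is conjugate to some $uz\sigma$ with $z\in Z$ and $\sigma\in\Sigma_\chi$. So the extensions are congruent up to sign.
\end{proof}

\subsection{Sporadic groups and the Tits group}

Sambale~\cite{Sa}, extending work of Rouquier on principal blocks, proved the following. Let $X\trianglelefteq G$ with $X$ a covering group of a sporadic simple group and $G/Z(X)\le\Aut(X)$. Then every block of $G$ with abelian defect group is isotypic to its Brauer correspondent, in the sense of~\cite{Br}. We show how to pass from such an isotypy to (IRC-Syl).

Write $C_G(P)=P\times K$. For a class function $f$ and $\theta\in\Irr(K)$, put
\[
f^\theta(u)=|K|^{-1}\sum_{s\in K}f(us)\theta(s^{-1})\qquad(u\in P).
\]
The blocks of maximal defect correspond to the $N$-orbits on $\Irr(K)$. If $\chi$ lies in a block $B$, then $\chi^\theta(1)\equiv0\pmod p$ unless $B$ corresponds to the orbit of $\theta$. Indeed, otherwise the product of the two block idempotents is killed by the Brauer map at $P$.

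\begin{lem}\label{perfect}
Let $I$ be a perfect isometry from the block of $G$ attached to $\theta$ to its Brauer correspondent. Then there is a sign $\epsilon$ such that $\chi^\theta(1)\equiv\epsilon\,I(\chi)^\theta(1)\pmod p$ for all $\chi$ in the block.
\end{lem}

\begin{proof}
Let $P$ act by conjugation on the set $G_{p'}$ of $p'$-elements. Its fixed points form $K$, so
\[
\sum_{g\in G_{p'}}\chi(g)\overline{\chi'(g)}\equiv|K|\,|N:N_\theta|\,\chi^\theta(1)\chi'^\theta(1)\pmod p .
\]
The same holds in $N$. A perfect isometry preserves these sums up to the factor $|G:N|$, which is congruent to $1$. So the products $\chi^\theta(1)\chi'^\theta(1)$ are preserved modulo $p$. They are non-zero for irreducible characters of the block of $N$, and the result follows.
\end{proof}

\begin{lem}\label{ranktwo}
Let $p$ be odd and $P\cong C_p\times C_p$. Suppose that every block of $G$ of maximal defect is isotypic to its Brauer correspondent. Suppose also that either no subgroup of order $p$ is picky, or $p=5$ and $G$ is $2.J_2$ or $2.J_2.2$. Then $G$ satisfies \emph{(IRC-Syl)}.
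\end{lem}

\begin{proof}
Let $\chi\mapsto\psi$ be the signed bijection given by the isotypy for the block attached to $\theta$. Let $1\ne u\in P$. Apply Lemma~\ref{perfect} to the local isometry between the blocks of $C_G(u)$ and $C_N(u)$ attached to $\theta$. Since the isotypy commutes with generalised decomposition maps, there is a sign $\epsilon_u$ with
\[
\chi^\theta(u)\equiv\epsilon_u\psi^\theta(u)\pmod{p\mZ[e^{2\pi i/p}]}.
\]
Reducing modulo the maximal ideal of $\cO$ gives $\chi^\theta(1)\equiv\epsilon_u\psi^\theta(1)$. So $\epsilon_u$ does not depend on $u$, and we may assume that it is $1$. Put $f=\Res_N\chi-\psi$. Then $p$ divides $f^{\theta'}(u)$ for all $u\ne1$ and all $\theta'\in\Irr(K)$. For $\theta'$ outside the orbit of $\theta$, this follows from Brauer's second main theorem.

In the case of $J_2$, the picky subgroups of order $5$ form a single class. For a generator $u$ of one of them, $C_G(u)=C_N(u)$ is $C_5\times D_{10}$ modulo $Z(G)=K$. The local block has Cartan matrix $\left(\begin{smallmatrix}15&10\\10&15\end{smallmatrix}\right)$. So, up to sign, the local isometry either fixes or exchanges its two irreducible Brauer characters. In the second case we multiply every $\psi$ by a lift of the determinant of $N$ on $P$. This exchanges the two Brauer characters and does not change values on $C_G(P)$. We may therefore assume that $f$ vanishes on all picky elements.

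By Lemma~\ref{crit}, it remains to show that each $f^{\theta'}$ lies in $\cI(P)$. For each $Q\in\cS$ of order $p$, choose $f_Q\in\cC(Q)$ equal to $f^{\theta'}/p$ on $Q-\{1\}$. Then $f^{\theta'}-\sum_Q\Ind_Q^Pf_Q$ vanishes away from the identity, so it is an integer multiple of $\rho_P$.
\end{proof}

\begin{prop}\label{spor}
Let $X$ be the universal $p'$-cover of a sporadic simple group or of the Tits group, and suppose that $P$ is abelian and non-cyclic. Then $X$ is good.
\end{prop}

\begin{proof}
By Lemma~\ref{two} and Remark~\ref{pull}, it suffices to prove (IRC-Syl) for $G=X$, and for $G=X.2$ if $X$ has an outer automorphism. For $J_1$ with $p=2$, $M_{11}$ with $p=3$ and ${}^2F_4(2)'$ with $p=5$, the case $G=X$ is in~\cite{Ev1}, Tables 6.2 and 6.3. The first two of these groups have no outer automorphisms.

Lemma~\ref{ranktwo} applies to $J_2$ with $p=5$, and to the following groups, in which no element of order $p$ has a centraliser with a normal Sylow $p$-subgroup:
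\[
\begin{array}{ll}
p=3:\ M_{22},\,M_{23},\,HS;\qquad& p=5:\ He,\,Suz,\,Fi_{22},\,Fi_{23},\,Fi_{24}';\\
p=7:\ Co_1,\,Th,\,B;& p=11:\ M.
\end{array}
\]
Two cases are left.

\smallskip\noindent\emph{The groups $O'N$ and $O'N.2$ with $p=3$.}
Here $P\cong C_3^4$, and $N$ is transitive on $P-\{1\}$. In $O'N$ the centraliser of an element of order $3$ is $C_3^2\times A_6$. The centres $Q_1,\dots,Q_{10}$ of these centralisers partition $P-\{1\}$, and $\cS$ consists of their subgroups. Every picky subgroup has centraliser $P$. For $O'N.2$ this uses the fact that an outer involution has centraliser $C_2\times J_1$.

So every non-trivial orbit of $P$ on $3'$-elements or on Sylow $3$-subgroups has length divisible by $9$. The proof of Lemma~\ref{perfect} now gives $\chi(1)^2\equiv\psi(1)^2\pmod9$. After a choice of sign, $\Res_P(\chi-\psi)=a1_P+a'\rho_P$ with $9\mid a$. This lies in $\cI(P)$, because $\sum_j\Ind_{Q_j}^P1=9\cdot1_P+\rho_P$. Now apply Lemma~\ref{crit}.

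\smallskip\noindent\emph{The group $G={}^2F_4(2)$ with $p=5$.}
Here $P$ is TI and $N=P\rtimes G_8$, where $G_8$ is the complex reflection group of order $96$. It is transitive on $P-\{1\}$, and $C_G(u)\cong C_5\times(C_5\rtimes C_4)$ for $1\ne u\in P$.

Let $\Lambda$ be the lattice of virtual characters of $N$ that vanish on $p'$-elements. Two virtual characters are congruent if and only if they define the same linear form on $\Lambda$. Both induction and the perfect isometry of Theorem~\ref{liethm} map $\Lambda$ isometrically onto the corresponding lattice for $G$. So the multiset of forms defined by $\pm\Irr_{p'}(G)$ is the image of that defined by $\pm\Irr(N)$ under an isometry of $\Lambda$. It suffices to show that the latter multiset is invariant under all isometries.

The map $\psi\mapsto(s\mapsto\psi(us))$ identifies the dual of $\Lambda$ with $\cC(C_4)$. The scalar product is given by the inverse of the Cartan matrix $(5+5\delta_{ij})$. Let $e_1,\dots,e_4$ be the linear characters of $C_4$, and let $e_0=-\sum_{i=1}^4 e_i$. Then $e_0,\dots,e_4$ are the vertices of a regular simplex, and the isometry group is $\{\pm1\}\times S_5$.

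The four characters of $N$ that are non-trivial on $P$ give the $-e_i$ with $i\ge1$. The sixteen irreducible characters of $G_8$ give each sum of one, two or three distinct $e_i$ with $i\ge1$ once, and the sum of all four twice. Up to sign, we thus obtain each of $e_0,\dots,e_4$ twice and each $e_i+e_j$ with $0\le i<j\le4$ once. This multiset is $S_5$-invariant.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{simple}]
By Proposition~\ref{cyclic} we may assume that $P$ is not cyclic. Let $S=X/Z(X)$. We use Remark~\ref{pull} to pass to central quotients.

If $p=2$, then by Walter's theorem~\cite{Wa}, $S$ is $\SL_2(2^n)$, $\PSL_2(q)$ with $q\equiv\pm3\pmod 8$, ${}^2G_2(q)$ or $J_1$. Here $X=S$, and Propositions~\ref{sl2}, \ref{small} and~\ref{spor} apply.

Let $p$ be odd. If $S$ is of Lie type in characteristic $p$, then $S=\PSL_2(p^n)$ and Proposition~\ref{sl2} applies. This includes $A_6$ with $p=3$. The other alternating groups, including $A_8\cong\SL_4(2)$, are covered by Proposition~\ref{altprop}. The sporadic groups and the Tits group are covered by Proposition~\ref{spor}.

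In the remaining cases $S=\bG^F/Z(\bG^F)$, with $\bG$ as in Section~\ref{lie}. By~\cite{Ma14}, Section 2, the group $\bG^F$ has abelian Sylow $p$-subgroups, unless $p=3$ and $S$ is one of the groups in Propositions~\ref{small}(ii) and~\ref{l34}. So Theorem~\ref{liethm} applies whenever $X$ is a quotient of $\bG^F$. Among the groups not yet treated, those that have an exceptional multiplier and a non-cyclic abelian Sylow $p$-subgroup are $G_2(4)$ and $O_8^+(2)$ for $p=5$, and $F_4(2)$ and ${}^2E_6(2)$ for $p=5,7$. For these, $X$ is a quotient of $\bG^F$ exactly when $|Z(X)|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Cases (i) and (ii) follow from Theorems~\ref{simple} and~\ref{reduction}(ii). If $O_{p'}(G)=1$, then the components of $G$ are simple, so case (iii) follows from Theorems~\ref{simple} and~\ref{reduction}(i).

For the last statement, apply (iii) to $\bar G=G/O_{p'}(G)$. A bijection witnessing (IRC-Syl) respects the Brauer correspondence, by~\cite{Ev1}, Proposition 2.15. The characters in the principal blocks of $G$ and $N$ are inflated from those in the principal blocks of $\bar G$ and its Sylow normaliser. Since $\cS(\bar G)\subseteq\cS(G)$, the congruences are preserved by inflation.
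\end{proof}

\end{document}
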